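\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{The effective dynamics left by signature oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infinite sequence of classical signature changes can compactify internal dimensions. Embacher proposed an effective equation for a scalar test field on such a background by averaging the sign of $g_{00}$. We show that this average misses terms of leading order, and we derive the correct equation with error bounds. For spatial sections ${\bf S}^3\times{\bf S}^6$, his common coefficient $11$ of the potential, external gradient and internal gradient terms becomes $8$, $14$ and $6$, and a fourth order term appears. Photons and gravitons acquire gradient coefficients in the ratio $10/7$, so no single effective metric describes matter. We also include the full back-reaction of homogeneous fields. In any minisuperspace, rapidly oscillating solutions follow the geodesics of an explicit metric on the surface of signature change. This provides an effective action and a proof that compactification persists for all time in the presence of self-interacting scalars.
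\end{abstract}

\section{Introduction}

Classical general relativity can be extended to metrics that are Lorentzian in some regions and Euclidean in others \cite{Ellis,DT,DMT}. We use the weak junction conditions, under which the induced metric, the extrinsic curvature, the matter fields and their normal derivatives are continuous \cite{Ellis,DMT,Actions}. Stronger conditions have also been advocated \cite{Hayward}, and we do not enter that debate. Embacher \cite{E1} found that, if the signature changes whenever the weak conditions allow it, a universe with spatial sections ${\bf S}^3\times{\bf S}^6$ can pass through infinitely many such changes. One sphere then expands while the other settles at a fixed radius.
\medskip

In Ref.~\cite{E2} he asked what matter retains of these oscillations. He put a scalar test field on the background and replaced the oscillating sign in its equation by the mean value $f$. The outcome was a wave equation in the averaged metric, with an extra coupling to $f$. He left open the back-reaction, higher spins, the existence of an effective action, and whether the Klein--Gordon equation which he found for $f$ survives in less symmetric situations. The other work on signature change known to us, concerning perturbations \cite{Martin}, compactification \cite{DS} or modified gravity \cite{Hey}, deals with individual transitions and does not take up this averaging problem.
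\medskip

The difficulty is that both the mean of the sign and the square of the oscillation period are of order $\tau^{-2}$, where $\tau$ is proper time. Correlations between the sign and the small oscillations it induces are therefore as large as the mean itself. This is the mechanism of Kapitza's pendulum \cite{LL}. A related fact is that fast oscillations across a potential valley exert a force along it, governed by an adiabatic invariant \cite{RU,Takens,BS}. These ideas, and the near-identity transformations of averaging theory \cite{SVM}, are the background of our method. Here the potential has a kink, the kinetic energy is indefinite, and estimates are needed on an infinite time interval, so we give direct proofs.
\medskip

Section 2 recalls the model. In Section 3 we derive the effective dynamics with back-reaction, first for a general minisuperspace and then globally in time for the compactifying universe. In Section 4 we obtain the effective equations of inhomogeneous scalar, gauge and tensor test fields and compare them with Ref.~\cite{E2}. Section 5 lists what remains open.

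\section{Review of the oscillating background}

We take
\begin{equation}
ds^2=-s(\tau)\,d\tau^2+a_1(\tau)^2d\sigma_3^2+a_2(\tau)^2d\sigma_n^2,\qquad s=\pm1 .
\end{equation}
The internal space is the unit sphere ${\bf S}^n$, $n\geq2$. The external space is a flat torus ($\epsilon=0$) or the unit three-sphere ($\epsilon=1$). There may be finitely many homogeneous scalars $\phi$, with smooth total potential $U=\Lambda+V(\phi)>0$. We set $8\pi G_{\rm N}=1$ and write
\begin{equation}
\beta=\ln a_2,\quad A=\ln(a_1a_2^{n/2}),\quad v=a_1^3a_2^n=e^{3A-n\beta/2},\quad B=\tfrac12n(n+2).
\end{equation}
The minisuperspace metric and potential are
\begin{equation}\label{GW}
\begin{gathered}
G=v\,(-6\,dA^2+B\,d\beta^2+|d\phi|^2),\\
W=vw,\qquad w=U-\frac{n(n-1)}{2a_2^2}-\frac{3\epsilon}{a_1^2}.
\end{gathered}
\end{equation}
The weak junction conditions permit a change of signature only on $\Sigma=\{W=0\}$, and the rule of Ref.~\cite{E1} is $s={\rm sgn}\,W$. Trajectories thus have continuous positions and momenta $P$, and the evolution in $\tau$ is generated by the constraint
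\begin{equation}\label{ham}
\tfrac12G^{-1}(P,P)+|W|=0 .
\end{equation}
With a prime for $d/d\tau$ (except on potentials), we have in particular
\begin{gather}
6A'^2=B\beta'^2+|\phi'|^2+2|w|,\qquad (vA')'=sv\,(w+\epsilon/a_1^2),\label{con}\\
(v\beta')'=sv\,\Phi,\qquad \Phi=\frac{2U}{n+2}-\frac{n-1}{a_2^2}.\label{beta}
\end{gather}

For $n=6$ and $U=\Lambda$, Ref.~\cite{E1} describes solutions with $a_1$ asymptotically proportional to $\tau$, $a_2^2\to15/\Lambda$ and $f=\langle s\rangle=11/(\Lambda\tau^2)$. Let a dot denote $d/dA$, which is $\tau\,d/d\tau$ to leading order. Let $\Delta=\Delta_1+\Delta_2$ be the spatial Laplacian, split into its external and internal parts, with the scale factors included. The main result of Ref.~\cite{E2}, its equation (3.4), then reads
\begin{equation}\label{old}
\ddot\phi+2\dot\phi=\frac{11}{\Lambda}\big(\Delta\phi-V'(\phi)\big).
\end{equation}
We shall confirm the value of $f$ and the left hand side of (\ref{old}), but not the right hand side.

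\section{Effective dynamics with back-reaction}

At first, let $G$ be any smooth Lorentzian metric on a finite-dimensional manifold and $W$ any smooth function. We assume only that
\[
F=G^{-1}(dW,dW)>0\quad\hbox{on }\Sigma .
\]
The idea is to choose a time in which the force pushing the trajectory back to $\Sigma$ has the same strength everywhere. Put
\begin{equation}\label{gamma}
x=F^{-1/3}W,\qquad d\sigma=F^{1/3}d\tau,\qquad \gamma=F^{1/3}G\big|_\Sigma .
\end{equation}
On $\Sigma$, the covector $dx$ has unit length with respect to $F^{1/3}G$. Choose coordinates $y^a$ on $\Sigma$ and keep them constant along the gradient lines of $x$. Let $(p,\pi_a)$ be conjugate to $(x,y^a)$. After multiplication by $F^{-1/3}$, the constraint (\ref{ham}) generates the evolution in $\sigma$ and has the exact form
\begin{equation}\label{nf}
\tfrac12p^2+|x|-E+x\,{\cal Q}=0,\qquad E=-\tfrac12\gamma^{ab}(y)\pi_a\pi_b .
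\end{equation}
Here $\cal Q$ is a quadratic form in $(p,\pi)$ with coefficients smooth in $(x,y)$. The non-smooth term $|x|$ does not enter the equations for $y$ and $\pi$.
\medskip

Suppose that $E>0$, and that $(y,\hat\pi)$, with $\hat\pi=\pi/\sqrt{2E}$, stays in a compact set. Then $|{\cal Q}|\leq C(p^2+E)$ in a strip $|x|\leq x_0$, which we take so thin that $Cx_0\leq1/4$. Equation (\ref{nf}) gives
\begin{equation}\label{apriori}
\tfrac14p^2+|x|\leq\tfrac54E .
\end{equation}
So the trajectory cannot leave the strip while $E$ is small. The term $x{\cal Q}$ contributes $O(E^{3/2})$ to $dy/d\sigma$ and $O(E^2)$ to $d\pi/d\sigma$. In terms of $d\ell=\sqrt{2E}\,d\sigma$, Hamilton's equations become
\begin{equation}\label{geo}
\begin{gathered}
\frac{dy^a}{d\ell}=\gamma^{ab}\hat\pi_b+O(E),\qquad
\frac{d\hat\pi_a}{d\ell}=-\tfrac12\partial_a\gamma^{bc}\hat\pi_b\hat\pi_c+O(E),\\
\frac{d\ln E}{d\ell}=O(E).
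\end{gathered}
\end{equation}
These are the geodesic equations of $\gamma$, up to remainders that are small pointwise.
\medskip

At $x=0$ we have $dx/d\sigma=p=\pm\sqrt{2E}$, so every crossing of $\Sigma$ is transversal and the trajectory continues uniquely. Between crossings, $dp/d\sigma=-s+O(E)$. In view of (\ref{apriori}), the trajectory must return to $\Sigma$, and it does so with the opposite sign of $p$. Successive signature changes are therefore separated by
\begin{equation}\label{spacing}
\Delta\sigma=2\sqrt{2E}\,\big(1+O(E)\big),\qquad \Delta\ell=4E\,\big(1+O(E)\big).
\end{equation}
Gronwall's inequality, applied to (\ref{geo}) in a compact neighbourhood of a given geodesic, now proves the following.

\medskip\noindent{\bf Result 1.} {\it Fix a compact timelike geodesic segment of $(\Sigma,\gamma)$. Consider a trajectory of (\ref{ham}) that starts at its initial point, with $\hat\pi$ dual to its unit tangent and with sufficiently small $E=E_0>0$. This trajectory follows the whole segment at a distance $O(E_0)$. Along it $E=E_0(1+O(E_0))$, and the signature changes at intervals $4E_0(1+O(E_0))$ of $\ell$.}
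\medskip

The effective action is thus the length functional of $\gamma$, and the error is of the order of the inverse number of signature changes. The matter fields need not be weak.
\medskip

We return to (\ref{GW}). For $\epsilon=0$, the surface $\Sigma$ is given by $a_2^2=n(n-1)/(2U)$. On it, $d\beta=-\frac12d\ln U$, $v\propto e^{3A}U^{n/4}$ and $F=v(4U^2/B+|\nabla U|^2)$. Hence
\begin{equation}\label{Ueff}
\begin{gathered}
\gamma={\rm const}\cdot e^{4A+{\cal U}/3}\,(-6\,dA^2+h),\qquad h=|d\phi|^2+\tfrac B4(d\ln U)^2,\\
{\cal U}=(n+2)\ln U+\ln\big(1+\tfrac B4|\nabla\ln U|^2\big).
\end{gathered}
\end{equation}
With $u=\dot\phi$ and $\Upsilon=(1-h(u,u)/6)^{-1/2}$, the effective action and its equation of motion are
\begin{equation}\label{eff}
S_{\rm eff}=-\int dA\;\frac{e^{2A+{\cal U}/6}}{\Upsilon},\qquad
\frac{Du}{dA}=-\frac{2u+{\rm grad}_h\,{\cal U}}{\Upsilon^2},
\end{equation}
where $D$ is the covariant derivative of $h$. This equation has a Lyapunov function:
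\begin{equation}\label{lyap}
{\cal L}={\cal U}+6\ln\Upsilon,\qquad \dot{\cal L}=-2h(u,u).
\end{equation}

To control the true trajectory for all time, and to include $\epsilon=1$, we use scaling. The model near $A=A_*$ is the model near $A=0$, with $\epsilon$ replaced by $\epsilon e^{-2A_*}$ and with $G$ and $W$ multiplied by $e^{3A_*}$. The common factor changes neither the trajectories nor the coordinates $y$, and it multiplies $E$ by $e^{2A_*}$. All our constructions depend smoothly on the rescaled curvature when it is small. Consequently (\ref{apriori})--(\ref{spacing}) hold, after rescaling, uniformly in $A$, with the small parameter
\[
\delta=(E+\epsilon)\,e^{-2A}.
\]

For the true trajectory, take $y=(A,\phi)$ and define $u$ as the slope $d\phi/dA$ of the vector $\gamma^{ab}\pi_b$. These coordinates differ from the actual values of $A$ and $\phi$ by $O(\delta)$. Moreover $\partial A/\partial x$ vanishes at $x=\epsilon=0$, so the rates of change of the two versions of $A$ agree up to a factor $1+O(\delta)$. Either may serve as time. As long as $\phi$ and $\Upsilon$ are bounded and $\delta$ is small, (\ref{geo}) says that $(\phi,u)$ obeys the first order system (\ref{eff}) up to $O(\delta)$, and that
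\begin{equation}\label{rate}
\frac{d\ln E}{dA}=O(\delta),\qquad A'=c(\phi)\,\Upsilon\sqrt E\,e^{-A}\big(1+O(\delta)\big),
\end{equation}
with a smooth function $c>0$.
\medskip

Assume that $U\to\infty$ as $|\phi|\to\infty$, so that the sublevel sets of $\cal L$ are compact. A constant $U$ is also allowed, since $\phi$ then drops out of all coefficients. Mark initial values by a subscript $0$. As long as ${\cal L}\leq{\cal L}_0+1$ and $E\leq2E_0$, we have $\delta\leq2\delta_0e^{-2(A-A_0)}$. Integration of (\ref{lyap}) and (\ref{rate}) then gives
\[
{\cal L}\leq{\cal L}_0+C\delta_0,\qquad |\ln(E/E_0)|\leq C\delta_0 .
\]
For small $\delta_0$ these bounds are stronger than the ones assumed, which therefore never fail. By (\ref{rate}), $E$ converges and $(e^A)'$ stays between two positive constants.

Equation (\ref{lyap}) also shows that $\int h(u,u)\,dA$ is finite. Since $\dot u$ is bounded, $u\to0$. Integrating the equation for $u$ over unit intervals of $A$ then gives ${\rm grad}_h\,{\cal U}\to0$.

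Suppose finally that the solution of (\ref{eff}) with the same initial data tends to a nondegenerate minimum of $\cal U$. The linearization there has eigenvalues with negative real parts, so the flow contracts a suitable norm in a neighbourhood. Gronwall's inequality keeps the two solutions $O(\delta_0)$-close until they are inside this neighbourhood, and the contraction does so afterwards. We have proved

\medskip\noindent{\bf Result 2.} {\it Let $U>0$ be constant or tend to infinity with $|\phi|$. Fix $(\phi_0,u_0)$ with $h(u_0,u_0)<6$. Every expanding trajectory that has these values at a signature change, with $E_0>0$ and $\delta_0$ sufficiently small, has the following properties.
\begin{itemize}
\item[(i)] It exists for all later $\tau$ and changes signature infinitely often. The radius $a_2$ is bounded above and away from zero, and so is $a_1/\tau$ at late times.
\item[(ii)] It obeys (\ref{eff}) with a remainder of at most $C\delta_0e^{-2(A-A_0)}$, and both $u$ and ${\rm grad}_h\,{\cal U}$ tend to zero.
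\item[(iii)] If the corresponding solution of (\ref{eff}) tends to a nondegenerate minimum of $\cal U$, the two differ by at most $C\delta_0$ for all later times.
\end{itemize}}

The linear growth of $a_1$ agrees with the equation of state parameter $-1/3$ known for oscillations in a V-shaped potential \cite{Turner}. Note that the vacua are selected by $\cal U$ and not by $U$. At a critical point of a single-field potential,
\begin{equation}\label{hess}
{\cal U}''=(n+2)\frac{U''}{U}+\frac{n(n+2)}{4}\Big(\frac{U''}{U}\Big)^2 .
\end{equation}
A maximum of $U$ with $U''<-4U/n$ is therefore stable.

\section{The imprint of the oscillations on test fields}

We now fix a vacuum background, $U=\Lambda$, as in Result 2. The solutions of Ref.~\cite{E1} are included, since $\delta\to0$ along them. Put
\[
e^{2\beta_0}=\frac{n(n-1)}{2\Lambda},\qquad b=\beta-\beta_0,\qquad \kappa=\frac{2\Lambda}{B}.
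\]
Then $\Phi=-\kappa\,[1-(n+2)b+O(b^2)]$. From (\ref{apriori}), (\ref{rate}) and (\ref{con}) we obtain
\begin{equation}\label{bg}
b,\ w,\ A''=O(\tau^{-2}),\qquad \beta'=O(\tau^{-1}),\qquad vA'=c_0e^{2A}\big(1+O(\tau^{-2})\big),
\end{equation}
where $c_0>0$ is a constant and $A=\ln\tau+{\rm const}+o(1)$.

One more identity is needed. Since $\beta''=-s\kappa+O(\tau^{-2})$ and $w'=2\Lambda\beta'+O(\tau^{-3})$, the constraint in (\ref{con}) yields
\begin{equation}\label{virial}
(w\beta')'=2\Lambda\beta'^2-\kappa|w|+O(\tau^{-4})=3\Lambda\beta'^2-3\kappa A'^2+O(\tau^{-4}).
\end{equation}
Dividing by $3\Lambda A'^2$ and using the bound on $A''$, we find
\begin{equation}\label{rho}
\dot\beta^2=\frac\kappa\Lambda+\dot\rho+O(\tau^{-2}),\qquad \rho=\frac{w\dot\beta}{3\Lambda}=O(\tau^{-2}).
\end{equation}

All the fields we consider obey equations of the form
\begin{equation}\label{test}
(vM\chi')'=-s\,vM\,K(A,\beta,\chi),\qquad M=a_1^{-2i}a_2^{-2j}=e^{-2iA+(ni-2j)\beta},
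\end{equation}
with $\chi$ and $\chi'$ continuous. Here $\chi$ has finitely many components, and $i,j$ are integers. The cases of interest are the following.
\begin{itemize}
\item A scalar has $i=j=0$ and $K=-\Delta\phi+V'(\phi)$. This is the fundamental equation of Ref.~\cite{E2}. For a free field of mass $\mu$, each harmonic has
\[
K=\omega^2\chi,\qquad \omega^2=\mu^2+\omega_1^2+\omega_2^2,\qquad \omega_1=k/a_1,\quad \omega_2=l/a_2,
\]
where $k^2$ and $l^2$ are the eigenvalues on the two factors.
\item Consider a gauge potential equal to $\chi(\tau)$ times the product of a coclosed external $i$-form and a coclosed internal $j$-form, both eigenforms of the Hodge Laplacian. It satisfies the Gauss constraint and has the same $K$, with $\mu=0$. The four-dimensional photon has $(i,j)=(1,0)$ and $l=0$.
\item Transverse traceless perturbations of the external metric obey the massless scalar equation, with $k^2$ an eigenvalue of $-\nabla^2+2\epsilon$. To first order they do not change the spatial scalar curvature, so they do not move the signature changes.
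\end{itemize}

The sign $s$ can be removed from (\ref{test}) exactly. Define
\[
J=-K/\Phi,\qquad \Pi=vM(\chi'-\beta'J).
\]
By (\ref{beta}), the terms containing $s$ cancel in $\Pi'$, and
\begin{equation}
\Pi'=-v\beta'\,(MJ)' .
\end{equation}
Let $\eta=\Pi/(c_0e^{2A}M|_{\beta_0})$. By (\ref{bg}), $\eta=(\dot\chi-\dot\beta J)(1+O(\tau^{-2}))$. Writing $\nabla$ for the gradient in $\chi$, we arrive at
\begin{equation}\label{sys}
\begin{aligned}
\dot\chi&=\eta+\dot\beta J+O(\tau^{-2}),\\
\dot\eta&=-2(1-i)\eta-\dot\beta\,(\partial_A-2i+\eta\cdot\nabla)J\\
&\qquad-\dot\beta^2\,(\partial_\beta+ni-2j+J\cdot\nabla)J+O(\tau^{-2}).
\end{aligned}
\end{equation}
All coefficients may be evaluated at $\beta_0$, where $J=K/\kappa$ and $\partial_\beta J=(\partial_\beta+n+2)K/\kappa$.

After inserting (\ref{rho}), the system for $X=(\chi,\eta)$ takes the form
\[
\dot X=Y_0+\dot b\,Y_1+\dot\rho\,Y_2+O(\tau^{-2}),
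\]
where the $Y$'s are smooth functions of $A$ and $X$. Now $\dot b$ and $\dot\rho$ are bounded, while $b$ and $\rho$ are $O(\tau^{-2})$. Hence, as long as $X$ is bounded,
\begin{equation}\label{tilde}
\tilde X=X-bY_1-\rho Y_2\quad\hbox{satisfies}\quad \dot{\tilde X}=Y_0(A,\tilde X)+O(\tau^{-2}).
\end{equation}
The equation $\dot X=Y_0$ is the effective equation. Explicitly,
\begin{equation}\label{main}
\ddot\chi+2(1-i)\dot\chi+\frac{n+2+ni-2j+\partial_\beta}{\Lambda}\,K+\frac{n(n+2)}{4\Lambda^2}(K\cdot\nabla)K=0,
\end{equation}
evaluated at $\beta=\beta_0$. The derivative $\partial_\beta$ is taken at fixed $A$, so that $\partial_\beta\omega_1^2=n\omega_1^2$ and $\partial_\beta\omega_2^2=-2\omega_2^2$. For a linear mode this gives $\ddot\chi+2(1-i)\dot\chi+\Omega^2\chi=0$, with
\begin{equation}\label{Omega}
\Omega^2=\frac{(n+2+ni-2j)\,\omega^2+n\omega_1^2-2\omega_2^2}{\Lambda}+\frac{n(n+2)}{4\Lambda^2}\,\omega^4 .
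\end{equation}

It remains to estimate the error. Let $\bar\chi$ solve (\ref{main}) with $\bar\chi=\chi_0$ and $\dot{\bar\chi}=\eta_0$ at a late time $\tau_0$, and let $t=A-A_0$. On a fixed interval $0\leq t\leq T$, Gronwall's inequality applied to (\ref{tilde}) gives $X-\bar X=O(\tau_0^{-2})$, where $\bar X=(\bar\chi,\dot{\bar\chi})$. This also justifies the assumed bound on $X$, provided $\bar X$ is bounded.

For linear modes we can follow the dependence on the frequency. Let $\omega_*^2$ be the value of $\Lambda+|\mu^2|+\omega_1^2+\omega_2^2$ at $\tau_0$, and use the variables $X=(\chi,\eta/\omega_*^2)$. The matrices defining the $Y$'s, and their $A$-derivatives, are then $O(\omega_*^2)$, and the remainder in (\ref{sys}) is $O(\omega_*^2\tau^{-2})|X|$. So $|X|\leq e^{C\omega_*^2t}|X_0|$, and the remainder in (\ref{tilde}) is $O(\omega_*^4\tau^{-2})|X|$. Duhamel's formula bounds the error by $C\tau_0^{-2}e^{C\omega_*^2}|X_0|$ for $t\leq T$.

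For bounded $\omega_*$ we can also reach $t=\infty$. In this case (\ref{tilde}) reads
\[
\dot{\tilde X}=(L+L_1+L_2)\tilde X,\qquad \|L_1\|\leq Ce^{-2t},\quad \|L_2\|\leq C\tau_0^{-2}e^{-2t}.
\]
Here $L+L_1$ is the matrix of the effective equation and $L$ is its constant limit. Let $r$ be the largest real part of an eigenvalue of $L$. Put $m(t)=e^{rt}$, or $m(t)=(1+t)e^{rt}$ if the eigenvalue is double. Then $\|e^{tL}\|\leq Cm(t)$ and $m(t-t')m(t')\leq(1+t')m(t)$. Since $(1+t)e^{-2t}$ is integrable, the formulas of Duhamel and Gronwall give first $|\tilde X|/m\leq C|X_0|$ and then $|\tilde X-\bar X|/m\leq C\tau_0^{-2}|X_0|$. Altogether we have

\medskip\noindent{\bf Result 3.} {\it For sufficiently large $\tau_0$, the solutions of (\ref{test}) and (\ref{main}) are related as follows, with constants independent of $\tau_0$.
\begin{itemize}
\item[(i)] Let $K$ and its derivatives up to third order be uniformly bounded for $A\geq A_0$, $\beta$ near $\beta_0$ and bounded $\chi$. If $\bar X$ is bounded on $0\leq t\leq T$, then $|\chi-\bar\chi|\leq C\tau_0^{-2}$ there.
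\item[(ii)] For linear modes and $0\leq t\leq T$, with one constant $C$ for all harmonics,
\[
|\chi-\bar\chi|\leq C\tau_0^{-2}e^{C\omega_*^2}\big(|\chi_0|+|\eta_0|\big).
\]
\item[(iii)] For linear modes with fixed $\mu$ and $l$ and bounded $\omega_1(\tau_0)$,
\[
|\chi-\bar\chi|\leq C\tau_0^{-2}\,m(t)\big(|\chi_0|+|\eta_0|\big)\quad\hbox{for all }t\geq0 .
\]
For gravitons, and for scalars with $\mu^2\geq0$, the function $m$ is bounded.
\end{itemize}}

Summing (ii) over harmonics gives an $L^2$ estimate for all free fields whose initial coefficients have sufficiently fast Gaussian decay. This condition is sharp up to the constant. Indeed, by (\ref{spacing}) the periods have length $\Delta\tau={\rm const}\cdot\tau^{-1}(1+o(1))$. Take a mode with $\omega\Delta\tau$ close to $\pi$ at $\tau_0$, and a small fixed $T$. In the variables $(\chi,\chi'/\omega)$, every pair of one Lorentzian and one Euclidean period then acts by a matrix close to
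\[
-\begin{pmatrix}\cosh\pi&\sinh\pi\\ \sinh\pi&\cosh\pi\end{pmatrix}.
\]
All its entries are below $-10$, and the number of pairs is of order $\tau_0^2$, that is, of order $\omega^2$. The solution with $\chi=1$, $\chi'=0$ at the start of a pair thus grows by at least $e^{c\omega^2}$ for some $c>0$. The effective solution is bounded by a power of $\omega$. Hence $e^{C\omega_*^2}$ cannot be replaced by $e^{o(\omega_*^2)}$ in (ii).
\medskip

For a scalar and $n=6$, equation (\ref{main}) is the replacement of (\ref{old}):
\begin{equation}\label{new}
\boxed{\;\ddot\phi+2\dot\phi=\frac{14\Delta_1\phi+6\Delta_2\phi-8V'}{\Lambda}
-\frac{12}{\Lambda^2}\,(\Delta-V'')(\Delta\phi-V').\;}
\end{equation}
Result 3 establishes it for free inhomogeneous fields and for homogeneous fields with any smooth $V$. For interacting inhomogeneous fields it applies when the theory is projected onto finitely many harmonics, the projection being inserted in $K$. Although Ref.~\cite{E2} saw no way to obtain the effective equation from a local action, (\ref{new}) follows from the Lagrangian density
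\[
e^{2A}\Big[\tfrac12\dot\phi^2-\frac{7|\nabla_1\phi|^2+3|\nabla_2\phi|^2+8V}{\Lambda}-\frac{6(\Delta\phi-V')^2}{\Lambda^2}\Big].
\]
Equations (\ref{old}) and (\ref{new}) differ at order one over a single e-fold, however late it is chosen. We add three observations.
\medskip

First, the disagreement can be checked without any averaging. For $\epsilon=0$, equations (\ref{con}) and (\ref{beta}) imply $(v\,a_1'/a_1)'=2\Lambda sv/(n+2)$. Therefore
\[
\phi=1-\frac{(n+2)\mu^2}{2\Lambda}\ln a_1
\]
solves the true equation $(v\phi')'=-\mu^2sv\phi$ to first order in $\mu^2$. For $n=6$ the coefficient of $\ln a_1$ is $-4\mu^2/\Lambda$. This agrees with (\ref{new}), whereas (\ref{old}) gives $-11\mu^2/(2\Lambda)$. As a further check, (\ref{Omega}) for a homogeneous scalar coincides with (\ref{hess}), which was obtained by a different method.
\medskip

Second, the effect cannot be absorbed into an effective metric. For massless modes with $l=0$, (\ref{Omega}) becomes
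\begin{equation}
\Omega^2=\frac{\nu\,\omega_1^2}{\Lambda}+\frac{n(n+2)}{4}\frac{\omega_1^4}{\Lambda^2},\qquad
\nu=\begin{cases}2n+2&\hbox{for scalars and gravitons,}\\ 3n+2&\hbox{for photons.}\end{cases}
\end{equation}
A common metric would give a common $\nu$. The ratio of the two values is $10/7$ for $n=6$, and it differs from $1$ for every $n$. Moreover, a mode oscillates many times per e-fold only if $\omega_1^2\gg\Lambda$, and then the quartic term dominates. There is thus no range of wavelengths in which these fields propagate with a relativistic dispersion law.
\medskip

Third, we can decide whether the equation $\Box f=(2\Lambda/11)f$ of Ref.~\cite{E2} persists with less symmetry. Let $\epsilon=0$ and $U=\Lambda$, and let the torus expand anisotropically. The traceless parts of its three logarithmic scale factors enter $G$ exactly as massless scalars $\phi$, so Result 2 applies. Equation (\ref{beta}) gives the identity
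\[
s=\Big(\frac{\beta'}{\Phi}\Big)'+\frac{\beta'^2\,\partial_\beta\Phi}{\Phi^2}+\frac{\beta'(3A'-n\beta'/2)}{\Phi}.
\]
Equation (\ref{virial}) still holds, with $A'^2-|\phi'|^2/6$ in place of $A'^2$ and with remainder $O(A'^4)$. Using also $A'\beta'=(A'b)'+O(A'^4)$, we find
\[
s=\frac{3n+4}{2\Lambda}\frac{A'^2}{\Upsilon^2}+\Xi_1''+\Xi_2'+O(A'^4),\qquad \Xi_1=O(A'^2),\quad\Xi_2=O(A'^3).
\]
Against a smooth averaging kernel of width comparable to $1/A'$, the total derivatives contribute $O(A'^4)$. To leading order, therefore,
\[
f=\frac{3n+4}{2\Lambda}\frac{A'^2}{\Upsilon^2}.
\]
For $n=6$ and $\Upsilon=1$ this is Embacher's $11/(\Lambda\tau^2)$.

In general, (\ref{rate}) gives $f\propto e^{-2A}$, and (\ref{eff}) gives $\Upsilon^2-1\propto e^{-4A}$. The averaged metric, with $g_{00}=-f$, has squared Hubble rate $H^2=A'^2/f=2\Lambda\Upsilon^2/(3n+4)$. Its wave operator on homogeneous functions is $-H^2\partial_A^2-(3H^2+H\dot H)\partial_A$. Thus
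\begin{equation}
\Box f=\frac{4\Lambda}{3n+4}\,(2-\Upsilon^2)\,f .
\end{equation}
The Klein--Gordon equation with constant mass fails as soon as there is shear. In these models $f$ is not an independent field. It is fixed by the volume and by the adiabatic invariant $E$.

\section{Outlook}

Within the rule of Ref.~\cite{E1}, compactification by signature change is robust. It survives the back-reaction of homogeneous matter, and its slow dynamics has an action principle. The averaged metric, however, does not govern the propagation of matter. A realistic version of the scenario would need a mechanism that ends the oscillations, both to leave the inflationary phase and to restore a common light cone.
\medskip

Three problems remain open. We have not removed the mode cutoff for interacting inhomogeneous fields, and the growth $e^{c\omega^2}$ found above suggests that this may be impossible for general data. We have not treated inhomogeneous back-reaction, under which the hypersurfaces of signature change are themselves deformed. Finally, fermions require a choice of $\sqrt s$ in every Euclidean period, which the bosonic junction conditions do not supply.

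\end{document}
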